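\documentclass[12pt, a4paper]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Sp}{Sp}

\newcommand{\IndP}[1]{\Ind_{P}^{G}{#1}}
\newcommand{\gen}[2]{\langle #1\centerdot #2\rangle}
\newcommand{\FF}{\mathcal F}
\newcommand{\Fbar}{\overline{\mathbf{F}}_{p}}
\newcommand{\oF}{\mathfrak o}
\newcommand{\pF}{\mathfrak p}
\newcommand{\Eins}{\mathbf 1}
\newcommand{\Pas}{Pa\v{s}k\={u}nas}

\title{A short proof of \Pas' theorem on restriction from $\GL_2(F)$ to a Borel subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\tableofcontents
\pagebreak

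\section{Introduction}
Let $G=\GL_2(F)$, where $F$ is a non-Archimedean local field with residue field of
characteristic $p$, and let $P$ be the upper triangular Borel subgroup. \Pas\ \cite{pas}
proved that very little is lost when an irreducible smooth $\Fbar$-representation of $G$ is
restricted to $P$. In this paper we give a short proof of his theorem, starting from the
definitions.

We use the terminology of Barthel and Livn\'e \cite{bl}. Write $\Sp$ for the quotient of
$\IndP{\Eins}$ by the constant functions. The representations that we consider are:
\begin{itemize}
\item[(1)] the characters $\delta\circ\det$;
\item[(2)] the principal series $\IndP{(\chi_1\otimes\chi_2)}$, where $\chi_1\neq\chi_2$;
\item[(3)] the special series $\Sp\otimes\delta\circ\det$;
\item[(4)] the supersingular representations, by which we mean the smooth irreducible
representations with a central character which are not a subquotient of any $\IndP{\chi}$.
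\end{itemize}
Here $\delta,\chi_1,\chi_2$ are smooth characters of $F^{\times}$, and $\chi$ is a smooth
character of $P$. It will come out of the proof that every smooth irreducible representation
with a central character is on this list. In \cite{bl} the class (4) is defined by means of Hecke
eigenvalues. We do not need to compare the two definitions, since the theorem does not mention
this class.

\begin{thm}[{\cite[Theorem 1.1]{pas}}]\label{main}
Let $\pi$ be a smooth irreducible $\Fbar$-representation of $G$ admitting a central character,
and let $\pi'$ be any smooth $\Fbar$-representation of $G$.
\begin{itemize}
\item[(i)] The length of $\pi|_P$ is $2$ if $\pi$ is a principal series, and $1$ in all other cases.
\item[(ii)] There is an isomorphism
$$\Hom_G(\IndP{\Eins},\pi')\cong\Hom_P(\Sp,\pi').$$
Unless $\pi$ is a special series,
$$\Hom_G(\pi,\pi')=\Hom_P(\pi,\pi').$$
\end{itemize}
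\end{thm}

For $F=\mathbf Q_p$ and irreducible $\pi'$ the result goes back to Berger \cite{berger}, and the
non-supersingular case of (i) to Vign\'eras \cite{vig}. The proof in \cite{pas} draws on a large part
of \cite{bl}: the structure of the spherical Hecke algebras, the freeness of compact inductions
over them, the finiteness statement \cite[Proposition 32]{bl}, the presentation of principal
series as quotients of compact inductions, and the vanishing of supersingular Hecke eigenvalues.
It also uses \cite{vig} and the submodule structure of the principal series of
$\GL_2(\mathbf F_q)$. Xu \cite{xu} and Das \cite{das} have carried this strategy over to $U(2,1)$
and $\SL_2$, and Abdellatif and Hauseux have announced results for groups of rank one, see
\cite{abd}. Under further hypotheses $P$ can be replaced by a submonoid or a smaller subgroup in
the supersingular case, see Hu \cite{hu} and Breuil et al.\ \cite[\S2.1]{local}. Hu's paper, which
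builds on \cite{bl} and \cite{pas}, also records a second argument of \Pas\ for the supersingular
case of (ii).

We assume none of these results. No Hecke algebra appears below, nor does the classification of the
irreducible representations of $\GL_2(\mathbf F_q)$. We work with a single element $S$ of the group
algebra of $P$, and the proof has three steps.

First, if $v$ is an eigenvector for the centre, the Iwahori subgroup and $S$, then $\gen{P}{v}$ has
codimension at most one in $\gen{G}{v}$ (Proposition \ref{codim}). For the eigenvalue $0$ this follows from
\cite[Lemma 3.4]{pas}. Since we allow any eigenvalue, we never have to find out which ones occur,
and the same statement serves for supersingular and for induced representations. Second, such
eigenvectors exist in the supersingular case, because a supersingular representation is not
compactly induced (Proposition \ref{finite}). Third, we apply the first step to the graph of a
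$P$-equivariant map. In this way the supersingular cases of (i) and (ii) become one statement
(Theorem \ref{stable}), and maps out of $\IndP{\chi}$ are constructed without a presentation of
$\IndP{\chi}$ (Theorem \ref{extend}).

As far as we know, the first step for non-zero eigenvalues and this use of graphs are new. The
auxiliary lemmas are known, and are proved here in full. Lemmas \ref{trace}, \ref{eigen} and
\ref{contract} come from the proofs of Theorem 4.4, Proposition 4.2 and Lemma 5.1 of \cite{pas}.
Lemma \ref{line} is a small piece of the theory of Carter and Lusztig \cite{cl}. Proposition
\ref{finite} is a version of \cite[Proposition 32]{bl}. The idea of looking for invariants in the kernel of a map
out of a compact induction is due to Barthel and Livn\'e, and the invariants that we use were
computed by Hu \cite[\S2.3]{hu}, whose notation $S$ we follow. The irreducibility in Lemma
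\ref{kappa} is due to Vign\'eras; we argue as in \cite[\S4.1]{xu}, where the method is credited to Ly.
The statement of Theorem \ref{extend} is \cite[Theorem 5.4]{pas}, and is closely related to
Emerton's adjunction formula for ordinary parts \cite{em}.

\section{Notations}\label{not}
Representations are on vector spaces over $k=\Fbar$, and $\gen{H}{v}$ is the span of the $H$-orbit
of $v$. Let $\oF$ be the valuation ring of $F$ and $\pF=\varpi\oF$ its maximal ideal. Let
$\Lambda\subset\oF$ be a set of representatives for $\oF/\pF$ containing $0$, and let $q=|\Lambda|$. Put
$$u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\quad
s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
t=\begin{pmatrix}\varpi&0\\0&1\end{pmatrix},\quad \Pi=st.$$
Let $Z$ be the centre of $G$, $T$ the diagonal torus, $K=\GL_2(\oF)$ and $K_1$ the kernel of
$K\rightarrow\GL_2(\oF/\pF)$. Put $T_0=Z(T\cap K)$, so that $T=T_0\times t^{\mathbf Z}$. Put $U=u(F)$,
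$U_0=u(\oF)$ and, for $n\ge1$,
$$\overline U_n=\begin{pmatrix}1&0\\ \pF^n&1\end{pmatrix},\quad
I=\begin{pmatrix}\oF^{\times}&\oF\\ \pF&\oF^{\times}\end{pmatrix},\quad
I_n=\begin{pmatrix}1+\pF&\oF\\ \pF^n&1+\pF\end{pmatrix}.$$
The element $\Pi$ normalises $I$. We have $I=(I\cap P)\overline U_1$ and
$I_n=(I_1\cap P)\overline U_n$, and
$$G=PK=PI_1\sqcup PsI_1,\qquad K=I\sqcup\bigsqcup_{\lambda\in\Lambda}u(\lambda)sI.$$

We often use that a non-zero smooth representation of a pro-$p$ group has a non-zero fixed vector.
Eigenvectors are non-zero by convention. Thus a $ZI$-eigenvector in a smooth representation is the same as a
$T_0$-eigenvector fixed by $I_1$. We define two elements of the group algebra $k[P]$:
$$N=\sum_{\lambda\in\Lambda}u(\lambda),\qquad S=Nt=Ns\Pi.$$

A smooth character $\chi$ of $T$ is viewed as a character of $P$ trivial on $U$, and
$\chi^s(d)=\chi(sds)$ for $d\in T$. The group $G$ acts by right translation on the space $\IndP{\chi}$ of locally
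constant functions $f:G\rightarrow k$ with $f(bg)=\chi(b)f(g)$ for $b\in P$, $g\in G$. Let
$\varphi_1,\varphi_2\in\IndP{\chi}$ be the $I_1$-invariant functions with supports $PI_1$ and
$PsI_1$, normalised by $\varphi_1(1)=\varphi_2(s)=1$. They are $ZI$-eigenvectors, on which $T_0$
acts by $\chi$ and $\chi^s$ respectively.

\section{Key}\label{key}
Throughout this section $\pi$ is an arbitrary smooth representation of $G$. The main point is
Proposition \ref{codim}.

\begin{lem}\label{trace}
For $n\ge1$ the element $S$ defines a $T_0$-equivariant map $\pi^{I_{n+1}}\rightarrow\pi^{I_n}$.
In particular, $S$ preserves $\pi^{I_1}$ and commutes with $T_0$ on it.
\end{lem}
\begin{proof}
We have $tI_{n+1}t^{-1}=I_n\cap K_1$, and the $u(\lambda)$ represent $I_n/(I_n\cap K_1)$. So on
$\pi^{I_{n+1}}$ the map $S$ is $t$ followed by the trace from $I_n\cap K_1$ to $I_n$. The group
$T_0$ commutes with $t$ and normalises both of these groups.
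\end{proof}

\begin{lem}\label{eigen}
Let $W\subseteq\pi$ be a non-zero $P$-stable subspace on which $Z$ acts by a character. Then $W$
contains a $ZI$-eigenvector.
\end{lem}
\begin{proof}
A non-zero $w\in W$ is fixed by $\overline U_{n+1}$ for some $n$, and then $t^nw$ is fixed by
$\overline U_1$. Hence $\gen{I}{t^nw}=\gen{(I\cap P)}{t^nw}$ lies in $W$. The $I_1$-invariants of
this space are non-zero, so they contain an eigenvector for the finite abelian group $I/I_1$.
\end{proof}

\begin{lem}\label{contract}
An eigenvector of $t$ in a smooth representation of $P$ is fixed by $U$. An eigenvector of $t$ in a
smooth representation of $G$ is fixed by $\SL_2(F)$.
\end{lem}
\begin{proof}
The stabiliser of the vector is open and is normalised by $t$. The conjugates of an open subgroup
of $U$ under $t^{\mathbf Z}$ cover $U$, and the same holds for $sUs$. These two groups generate
$\SL_2(F)$.
\end{proof}

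\begin{prop}\label{codim}
Let $v\in\pi$ be a $ZI$-eigenvector such that $Sv=cv$ for some $c\in k$. Then
$$\gen{G}{v}=\gen{P}{v}+k\,sv.$$
\end{prop}
\begin{proof}
Put $W=\gen{P}{v}$. For $\lambda\in\oF^{\times}$ we have
$$su(\lambda)t=\begin{pmatrix}-\varpi\lambda^{-1}&1\\0&\lambda\end{pmatrix}
\begin{pmatrix}1&0\\ \varpi\lambda^{-1}&1\end{pmatrix}\in PI_1,$$
and so $su(\lambda)tv\in W$. Applying $s$ to the equation $cv=Sv$ therefore gives
$$c\,sv\equiv stv=(sts)\,sv\pmod W.$$
Now $sv$ is a $T_0$-eigenvector, and $T$ is generated by $T_0$ and $sts$. So the image of $sv$ in
the smooth $P$-representation $\pi/W$ is zero or a $T$-eigenvector, and by Lemma \ref{contract} it is
fixed by $U$. Thus $W+k\,sv$ is $P$-stable. It contains $v$ and $sv$, and hence contains $gv$ for
every $g\in PI_1\sqcup PsI_1=G$.
\end{proof}

To find eigenvectors of $S$ we need one fact about $\varphi_1$ and $\varphi_2$.

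\begin{lem}\label{line}
Let $\chi$ be a smooth character of $T$, and consider the $ZK$-subrepresentations
$\tau=\gen{K}{\varphi_1}$ and $\sigma=\gen{K}{\varphi_2}$ of $\IndP{\chi}$. Then $\tau$ is induced
from the character $k\varphi_1$ of $ZI$, and
$$\varphi_2=Ns\varphi_1,\qquad \sigma^{U_0}=k\varphi_2.$$
\end{lem}
\begin{proof}
The $q+1$ functions $\varphi_1$ and $u(\lambda)s\varphi_1$, $\lambda\in\Lambda$, have disjoint
supports, so they form a basis of $\tau$. This is the first claim. The group $K_1$ fixes each of
them, while $U_0$ fixes $\varphi_1$ and permutes the other $q$ transitively. So $Ns\varphi_1$ is fixed
by $I_1=U_0K_1$, and evaluating at $1$ and $s$ shows that it equals $\varphi_2$. As $q=0$ in $k$, we
also get
$$\tau^{U_0}=k\varphi_1\oplus k\varphi_2,\qquad N\tau=k\varphi_2.$$
The subspace $\sigma\subseteq\tau$ is spanned by the $q+1$ vectors $\varphi_2$ and
$u(\lambda)s\varphi_2$. These are linearly dependent, because $Ns\varphi_2\in k\varphi_2$. Hence
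$\sigma\neq\tau$, so $\varphi_1\notin\sigma$, and $\sigma^{U_0}=k\varphi_2$.
\end{proof}

\section{Supersingular representations}\label{super}
We first produce eigenvectors of $S$, and then prove both parts of Theorem \ref{main} for
supersingular $\pi$ at once.

\begin{prop}\label{finite}
Let $\pi$ be supersingular and let $v\in\pi$ be a $ZI$-eigenvector. Then $A(S)v=0$ for some
non-zero polynomial $A\in k[X]$.
\end{prop}
\begin{proof}
The vector $\Pi v$ is also a $ZI$-eigenvector. Extend the character by which $T_0$ acts on it to a
character $\chi$ of $T$. By Lemma \ref{line} there is a $ZK$-equivariant map
$j:\tau\rightarrow\pi$ with $j(\varphi_1)=\Pi v$, and then $j(\varphi_2)=Ns\Pi v=Sv$.

Let $\FF=k[G]\otimes_{k[ZK]}\sigma$ be the compact induction of $\sigma$. We have $G$-equivariant maps
$$\alpha:\FF\rightarrow\pi,\quad g\otimes f\mapsto g\,j(f),\qquad\qquad
\beta:\FF\rightarrow\IndP{\chi},\quad g\otimes f\mapsto gf.$$
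If $\alpha$ were injective, it would be an isomorphism, and the non-zero map $\beta\alpha^{-1}$
would embed $\pi$ in $\IndP{\chi}$. Since $\pi$ is supersingular, $\Ker\alpha\neq0$.

As $G=PK$, the space $\FF$ is the direct sum of the subspaces $u(x)t^n\otimes\sigma$, for
$n\in\mathbf Z$ and $x\in F/\pF^n$. Since $t\,u(x)t^n=u(\varpi x)t^{n+1}$, a large power of $t$ moves any
given element of $\FF$ into the $U_0$-stable subspace
$$\FF^+=\bigoplus_{n\ge0}\FF_n,\qquad\text{where}\quad
\FF_n=\bigoplus_{x\in\oF/\pF^n}u(x)t^n\otimes\sigma.$$
So $\FF^+\cap\Ker\alpha$ is non-zero, and it contains a non-zero vector $r$ fixed by $U_0$.

The group $U_0$ permutes the summands of $\FF_n$ transitively, and the stabiliser of
$t^n\otimes\sigma$ is $t^nU_0t^{-n}$. Since $\sigma^{U_0}=k\varphi_2$, the space $\FF_n^{U_0}$ is
spanned by
$$\sum_{x\in\oF/\pF^n}u(x)t^n\otimes\varphi_2=S^n(1\otimes\varphi_2).$$
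Hence $r=B(S)(1\otimes\varphi_2)$ for a non-zero polynomial $B$, and $B(S)Sv=\alpha(r)=0$.
\end{proof}

\begin{thm}\label{stable}
Let $\rho:E\rightarrow\pi$ be a homomorphism of smooth representations of $G$, with $\pi$
supersingular. Let $W\subseteq E$ be a non-zero $P$-stable subspace on which $\rho$ is injective.
Then $W$ is $G$-stable.
\end{thm}
\begin{proof}
Since $\rho|_W$ is injective, $Z$ acts on $W$ by a character, and Lemma \ref{eigen} gives a
$ZI$-eigenvector $w\in W$. By Proposition \ref{finite} a non-zero polynomial in $S$ kills $\rho(w)$,
and hence kills $w$. So $k[S]w\subseteq W$ is finite dimensional, and contains an eigenvector $v$ of $S$.
By Lemma \ref{trace}, $v$ is a $ZI$-eigenvector.

Put $V=\gen{G}{v}$, so that $\rho(V)=\pi$. By Proposition \ref{codim}, $\gen{P}{v}$ is the kernel of
a $P$-equivariant map $\ell:V\rightarrow\chi$, possibly zero, where $\chi$ is a smooth character of $T$.
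Let $V_0$ be the kernel of the $G$-equivariant map
$$V\rightarrow\IndP{\chi},\qquad x\mapsto(g\mapsto\ell(gx)).$$
Then $V_0\subseteq\Ker\ell\subseteq W$. Moreover $V_0\neq0$, because $\pi$ is not a subquotient of
$\IndP{\chi}$. Hence $\rho(V_0)=\pi$, and the injectivity of $\rho|_W$ forces $W=V_0$.
\end{proof}

\begin{cor}\label{ss}
If $\pi$ is supersingular, then $\pi|_P$ is irreducible, and every $P$-equivariant map $\phi$ from
$\pi$ to a smooth representation $\pi'$ of $G$ is $G$-equivariant.
\end{cor}
\begin{proof}
For the first claim apply Theorem \ref{stable} to the identity map of $\pi$. For the second, apply it
to the projection $\pi\oplus\pi'\rightarrow\pi$, taking for $W$ the graph of $\phi$.
\end{proof}

\section{Non-supersingular representations}\label{nonsuper}
Fix a smooth character $\chi$ of $T$, and let $\kappa_{\chi}$ be the kernel of the $P$-equivariant
map $\IndP{\chi}\rightarrow\chi$, $f\mapsto f(1)$. We have $\varphi_2\in\kappa_{\chi}$ and
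$(s\varphi_2)(1)=1$, so that
\begin{equation}\label{sum}
\IndP{\chi}=\kappa_{\chi}\oplus k\,s\varphi_2
\end{equation}
as vector spaces. In particular $\kappa_{\chi}$ generates $\IndP{\chi}$ under $G$.

\begin{lem}\label{kappa}
The representation $\kappa_{\chi}$ of $P$ is irreducible, and $S\varphi_2=\chi^s(t)\varphi_2$.
\end{lem}
\begin{proof}
As $G=P\sqcup PsU$, sending $f$ to the function $x\mapsto f(su(x))$ identifies $\kappa_{\chi}$ with
the space of locally constant, compactly supported functions $h:F\rightarrow k$. In this model
$\varphi_2$ is the characteristic function of $\oF$, and
$$(u(a)h)(x)=h(x+a),\qquad (th)(x)=\chi^s(t)\,h(\varpi^{-1}x).$$
The formula for $S\varphi_2$ follows. Applying a power of $t$, we see that a non-zero $P$-stable
subspace contains a non-zero function supported in $\oF$. It then contains one which is moreover fixed
by $U_0$, and so it contains $\varphi_2$. Up to non-zero scalars the $u(a)t^n\varphi_2$ are the
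characteristic functions of all the balls in $F$, and these span $\kappa_{\chi}$.
\end{proof}

\begin{thm}\label{extend}
Let $\pi'$ be a smooth representation of $G$. Every $P$-equivariant map
$\psi:\kappa_{\chi}\rightarrow\pi'$ extends uniquely to a $G$-equivariant map
$\IndP{\chi}\rightarrow\pi'$.
\end{thm}
\begin{proof}
Uniqueness holds because $\kappa_{\chi}$ generates $\IndP{\chi}$. For existence, put
$$v=(\varphi_2,\psi(\varphi_2))\in(\IndP{\chi})\oplus\pi'.$$
Since $\psi$ is $P$-equivariant, $v$ is a $T_0$-eigenvector fixed by $I_1\cap P$, and
$Sv=\chi^s(t)v$. By smoothness $v$ is fixed by $I_{n+1}$ for some $n$. As $v$ is a multiple of $S^nv$,
Lemma \ref{trace} shows that it is fixed by $I_1$. So Proposition \ref{codim} gives
$$\gen{G}{v}=\gen{P}{v}+k\,sv.$$
By Lemma \ref{kappa}, $\gen{P}{v}$ is the graph of $\psi$. Comparing with \eqref{sum}, we see that
$\gen{G}{v}$ projects bijectively onto $\IndP{\chi}$. It is therefore the graph of a $G$-equivariant
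map extending $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{ss} deals with supersingular $\pi$. It remains to go through the irreducible
subquotients of the representations $\IndP{\chi}$.

Suppose that $\chi\neq\chi^s$. Then $\chi$ is non-trivial on $T\cap\SL_2(F)$, so by Lemma
\ref{contract} no smooth representation of $G$ contains $\chi$ as a $P$-subrepresentation. Hence a
non-zero $G$-subrepresentation of $\IndP{\chi}$ meets $\kappa_{\chi}$ non-trivially, so it contains $\kappa_{\chi}$,
and it is the whole space. Thus the principal series $\IndP{\chi}$ is irreducible. By Lemma
\ref{kappa} its restriction to $P$ has length $2$. Given $\phi\in\Hom_P(\IndP{\chi},\pi')$, Theorem
\ref{extend} provides a $G$-equivariant map $\phi'$ which agrees with $\phi$ on $\kappa_{\chi}$. The
difference $\phi-\phi'$ factors through a $P$-equivariant map $\chi\rightarrow\pi'$, so it is zero.

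Suppose that $\chi=\chi^s$, so that $\chi$ is the restriction of a character $\delta\circ\det$ of $G$. The function
$\delta\circ\det$ spans a $G$-stable line in $\IndP{\chi}$, complementary to $\kappa_{\chi}$. Hence
$$(\Sp\otimes\delta\circ\det)|_P\cong\kappa_{\chi}.$$
So the irreducible subquotients of $\IndP{\chi}$ are $\delta\circ\det$ and
$\Sp\otimes\delta\circ\det$, and both are irreducible on $P$. Theorem \ref{extend} with $\chi=\Eins$
gives $\Hom_G(\IndP{\Eins},\pi')\cong\Hom_P(\Sp,\pi')$. Finally, by Lemma \ref{contract} the image of a
$P$-equivariant map $\delta\circ\det\rightarrow\pi'$ is fixed by $\SL_2(F)$. Since $G=P\,\SL_2(F)$,
such a map is $G$-equivariant.
\end{proof}

\end{document}
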